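\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{result}{Result}
\title{\LARGE\bf Phase coexistence in maximal entropy random networks with given degree distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the random graph of maximal entropy in which each vertex has degree $k$ with probability $\pi_k$, for an arbitrary distribution $\pi$ and with no moment assumption. We prove that in the thermodynamic limit it is a mixture of Molloy--Reed graphs, all derived from one entire potential which $\pi$ determines uniquely. The mixture reduces to the single phase found by Bauer and Bernard if and only if $\langle k\rangle<\infty$ and $\sum_k\pi_ks^k\le e^{\langle k\rangle(s^2-1)/2}$ for all $s\geq0$. This condition fails for every geometric and every scale free distribution. We compute the entropy and the component sizes, and obtain the exact percolation criterion, which differs from that of Molloy and Reed. For power laws, the tail comes from fluctuations between samples, and a typical sample has no hubs.
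\end{abstract}

\section{Introduction}

The degree distribution is usually the first quantity measured on a large network, and it is often broad. To decide whether some other feature of the network is significant, one compares it with a random graph that has the same degree distribution and no further structure.

Bauer and Bernard \cite{BB} proposed to define this graph by maximizing the entropy among all laws on simple graphs for which each vertex has degree $k$ with probability $\pi_k$. On $N$ vertices, the maximizer gives a weight $t_k=\tau_kN^{-k/2}$ to each vertex of degree $k$. Assuming that a thermodynamic limit exists and is governed by a single saddle point, they recovered the component sizes and the percolation criterion of the Molloy--Reed model \cite{MR}. They left the choice of the saddle point open, and suspected that the two models might differ for geometric distributions of parameter $p>1/2$.

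Later work has mostly started from weights fixed in advance. For multigraphs, ref.~\cite{DMS} observes that the weights naively associated with a broad distribution give a divergent partition function unless the number of edges is fixed. Grimmett and Janson \cite{GJ} treated rigorously the Erd\H{o}s--R\'enyi graph conditioned to avoid certain degrees, and showed that there may be several pure phases. The closest result to ours is due to Mukherjee \cite{Muk}. For fixed weights with $\log\tau_k=o(k\log k)$, or nonincreasing up to a geometric factor, he obtained the free energy and proved concentration near finitely many phases. He left power laws open.

The maximum entropy problem is the inverse one: $\pi$ is given, and the weights are unknown functions of $N$. Their existence at finite $N$ is studied in ref.~\cite{SR}. For a family of mixed Poisson power laws, ref.~\cite{HLK} shows that the hypersoft configuration model maximizes a graphon entropy, which matches the graph entropy at order $N\log N$. As we shall see, the true maximizer is selected at the next order, $N$. The inequivalence of ensembles found in ref.~\cite{Squ} concerns another constraint, on the expected degree of each vertex.

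Here we solve the inverse problem for arbitrary $\pi$. Call $\pi$ \emph{pure} if its mean $\langle k\rangle$ is finite and
\begin{equation}\label{pure}
H(s)\equiv\sum_k\pi_ks^k\le e^{\langle k\rangle(s^2-1)/2}\qquad\text{for all }s\ge0 .
\end{equation}
We prove that the rescaled weights always converge, and that the graph behaves like the Molloy--Reed graph of distribution $\pi$ exactly when $\pi$ is pure. Otherwise several phases coexist, often infinitely many, and none of them has degree distribution $\pi$. Provided $\pi$ charges some degree $k\ge3$, there is no giant component if and only if $\pi$ is pure \emph{and} $\langle k(k-2)\rangle\le0$. For instance, a geometric distribution percolates with positive probability for every $p>0$, whereas the Molloy--Reed threshold is $p=1/3$.

The plan is the following:

-- Section 2 defines the model, recalls what we need about the Molloy--Reed model, and proves two inequalities. The second one bounds the weights uniformly in $N$ and $\pi$. It is the reason why no hypothesis on $\pi$ is needed.

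-- Section 3 constructs the thermodynamic limit. We then derive the criterion for equivalence of ensembles, the entropy, the component sizes and the percolation criterion, and we solve some examples.

-- Section 4 deals with scale free distributions.

\section{The model}

\subsection{General definitions}

Graphs are labeled, simple and unoriented, with $N$ vertices. We write $d_i$ for the degree of vertex $i$ and $E$ for the number of edges. The fraction of vertices of degree $k$ in a given graph is $h_k$, and we call $h=(h_k)$ its \emph{histogram}. The words \emph{degree distribution} are kept for the law of $d_i$ in an ensemble. The order parameter will be
$$X=\sqrt{2E/N},$$
the square root of the mean degree of the sample. It takes at most $N^2$ values. The number of vertices in components of size $n$ is $C_n$, and $L_1\ge L_2$ are the sizes of the two largest components. The norm $\|\cdot\|$ is that of $\ell^1$, and $0^0=1$.

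We take $N$ even throughout, because for odd $N$ some distributions cannot be realized at all. We fix a probability distribution $\pi$ on $\{0,1,\dots\}$ with $\pi_0<1$. Its support is $\cD$, brackets denote averages under $\pi$, and $m=\langle k\rangle\le\infty$. For each $N$, let $\pi_N$ be any probability distribution on $\{0,\dots,N-1\}$ such that
$$\pi_{N,k}\to\pi_k\qquad\text{for each }k .$$
One may for example condition $\pi$ on $k<N$.

\subsection{The Molloy--Reed model}\label{sec:MR}

In this model the degrees are given and the graph is otherwise uniform. We use two known facts about it.

The first concerns the number $g(d)$ of graphs with degree sequence $d$, where $\sum_id_i=2E$. Pairing half edges shows that
\begin{equation}\label{pairing}
g(d)\le\frac{(2E-1)!!}{\prod_id_i!}.
\end{equation}
By the formula of Bender and Canfield \cite{BC}, if all $d_i\le K$ and $E$ is large enough, the ratio of the left side to the right side is at least a constant $c_K>0$.

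The second is the theorem of Molloy and Reed, in the form proved by Bollob\'as and Riordan \cite[Theorem 1 and Section 3]{BR}. Let $\rho$ be a distribution with mean $0<\ell<\infty$. Let $\mathcal T$ be the branching process whose root has $k$ children with probability $\rho_k$, and whose other vertices have $k-1$ children with probability $k\rho_k/\ell$. Suppose that the histograms converge to $\rho$ and the mean degrees to $\ell$. Then $C_n/N\to{\rm Prob}(|\mathcal T|=n)$ in probability. If $\rho_k>0$ for some $k\ge3$, then also $L_1/N\to{\rm Prob}(|\mathcal T|=\infty)$ and $L_2/N\to0$ in probability, and the limit of $L_1/N$ is positive if and only if $\sum_kk(k-2)\rho_k>0$.

\subsection{The maximum entropy model}

We maximize $S(q)=-\sum_Gq_G\log q_G$ among the laws $q$ under which every $d_i$ has distribution $\pi_N$. The maximizer exists, is unique, and has the form
\begin{equation}\label{gibbs}
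p_G=\prod_it_{N,d_i},
\end{equation}
where the partition function has been absorbed in the weights. This is essentially known \cite{SR}, and we recall the argument.

A $k$-regular graph on $r$ vertices exists whenever $r>k$ and $rk$ is even. Take a real variable $\lambda_k$ for each $k$ in the support of $\pi_N$. Let $Z(\lambda)=\sum_G\exp\sum_i\lambda_{d_i}$, the sum running over graphs with all degrees in that support. Regular graphs give $\log Z\ge N\max_k\lambda_k$, so that
$$\log Z(\lambda)-N\sum_k\pi_{N,k}\lambda_k\ \ge\ N\sum_k\pi_{N,k}\big(\max_j\lambda_j-\lambda_k\big).$$
The left side is invariant under a common shift of the $\lambda_k$, hence it attains its minimum. Shift a minimizer so that $Z=1$. Put $t_{N,k}=e^{\lambda_k}$ on the support of $\pi_N$ and $t_{N,k}=0$ elsewhere. Since the gradient vanishes and (\ref{gibbs}) is symmetric in the vertices, $p$ satisfies the constraints. For any other $q$ satisfying them, $\sum_Gq_G\log p_G=\sum_Gp_G\log p_G$, and therefore
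\begin{equation}\label{pyth}
S(p)-S(q)=\sum_Gq_G\log\frac{q_G}{p_G},
\end{equation}
which is positive unless $q=p$. The weights are unique too, since $t_{N,k}^N$ is the probability of any given $k$-regular graph.

From now on $\Prob$ and $\Ex$ refer to $p$. Given its degree sequence, the graph is uniform. We set
$$\tau_{N,k}=N^{k/2}\,t_{N,k},\qquad a_{N,k}=\tau_{N,k}/k!\,.$$

\subsection{Useful inequalities}

The first inequality compares the degrees with independent variables. If $d$ is a degree sequence with $X=x$, then
\begin{equation}\label{product}
\Prob(d)\le\sqrt2\,\prod_i\Big(a_{N,d_i}\,x^{d_i}e^{-x^2/2}\Big).
\end{equation}
Indeed, Stirling's formula gives $(2E-1)!!\le\sqrt2\,(2E/e)^E=\sqrt2\,N^Ex^{2E}e^{-Nx^2/2}$, and we insert this in (\ref{pairing}). The same bound holds for the total weight of $d$ under any nonnegative weights, normalized or not.

The second inequality states that, whatever $N$ and $\pi_N$ are,
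\begin{equation}\label{apriori}
a_{N,k}\le\frac{e^{2k}}{\sqrt{k!}} .
\end{equation}
To prove it we construct many $k$-regular graphs, for $k<N$. Let $u=N/(k+1)$, $n=\lfloor u\rfloor\ge1$ and $b=n-1$. Fix $k+1$ disjoint blocks of $b$ vertices, and join each pair of blocks by an arbitrary perfect matching. The number $r=N-(k+1)b$ of remaining vertices exceeds $k$, and $rk$ is even, so we can put a fixed $k$-regular graph on them. This gives $(b!)^{k(k+1)/2}$ distinct $k$-regular graphs. Now
$$u^u\le(n+1)^{n+1}\le e^{n+1}(n+1)\,n\,b!\le e^{3n}\,b!\le e^{3u}\,b!\,,$$
so there are at least $(u/e^3)^{Nk/2}$ of them. Each has probability $t_{N,k}^N$, whence $t_{N,k}\le(e^3(k+1)/N)^{k/2}$. Finally $(k+1)^k/k!=\prod_{j=1}^k(1+1/j)^j\le e^k$, and (\ref{apriori}) follows.

By the Cauchy--Schwarz inequality, $\sum_kz^k/\sqrt{k!}\le\sqrt2\,e^{z^2}$. Thus (\ref{apriori}) implies, for $x\ge0$,
\begin{equation}\label{sums}
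\sum_ka_{N,k}x^k\le\sqrt2\,\exp(e^4x^2),\qquad\sum_{k\le K}a_{N,k}x^k\le(1+e^2x)^K .
\end{equation}

\subsection{Discussion}

The following remarks motivate the analysis and are not used in the proofs. The logarithm of the number of graphs with histogram $\rho$ and mean degree $\ell$ is about $\frac\ell2N\log N+N\sigma(\rho)$, where
\begin{equation}\label{sigma}
\sigma(\rho)=-\sum_k\rho_k\log(k!\,\rho_k)+\frac\ell2\log\frac\ell e\,;
\end{equation}
see ref.~\cite{BoC} for the related large deviation principles. The term in $N\log N$ is linear in $\rho$, so the constraint fixes its average. The last term of $\sigma$ is convex. It may therefore pay to mix several histograms whose average is $\pi$.

It is classical that a nonconcave entropy leads to inequivalent ensembles \cite{EHT}, and for networks this point is made in ref.~\cite{HCT}. Our task is to find when this happens and what the mixture is. The difficulty is that the number of constraints grows with $N$ and that the series in (\ref{sigma}) may diverge.

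\section{Finite connectivity limit}

\subsection{General analysis}

We first show that the graph is sparse, even when $m=\infty$. Let $\delta=e^{-4}/4$, and let $A_K$ be the event that at most $\delta N$ vertices have degree larger than $K$. There are at most $2^N$ choices for the set of these vertices. Summing (\ref{product}) with the help of (\ref{sums}) gives
\begin{align*}
\Prob(A_K,\,X=x)&\le\sqrt2\;2^N\big(\sqrt2\,e^{e^4x^2}\big)^{\delta N}(1+e^2x)^{KN}e^{-Nx^2/2}\\
&\le\sqrt2\,\Big[3(1+e^2x)^Ke^{-x^2/4}\Big]^N .
\end{align*}
The bracket is below $e^{-1}$ when $x$ exceeds some $M_K$, so
\begin{equation}\label{tight}
\Prob(A_K,\,X>M_K)\le\sqrt2\,N^2e^{-N}.
\end{equation}
By Markov's inequality, $A_K$ fails with probability at most $\delta^{-1}\sum_{k>K}\pi_{N,k}$. This tends to $\delta^{-1}\sum_{k>K}\pi_k$, which is small for large $K$. Hence the laws of $X$ are tight.

By tightness and (\ref{apriori}), every sequence of values of $N$ has a subsequence along which each $a_{N,k}$ has a limit $a_k$, and the law of $X$ converges to a probability measure $\mu$. We work along such a subsequence, and define
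$$\tau_k=k!\,a_k,\qquad V(x)=\sum_ka_kx^k,\qquad\nu_x(k)=a_kx^ke^{-x^2/2}.$$
Following ref.~\cite{BB} we call $V$ the potential. It is an entire function by (\ref{apriori}).

The normalization of $p$ forces
\begin{equation}\label{below}
V(x)\le e^{x^2/2}\qquad\text{for all }x\ge0 .
\end{equation}
It suffices to check this for $x>0$ and for the partial sums $V_K(x)=\sum_{k\le K}a_kx^k$. If $V_K$ is constant, we use $a_0\le1$. Otherwise $\rho_k=a_kx^k/V_K(x)$, $k\le K$, is a distribution with mean $\ell>0$. Choose even integers $n_k$ with sum $N$, vanishing when $\rho_k$ does, and such that $n_k/N\to\rho_k$. The graphs with $n_k$ vertices of degree $k$ have total probability at most one. So for large $N$ the Bender--Canfield bound gives
$$1\ge c_K\,\frac{N!}{\prod_kn_k!}\,\frac{(2E-1)!!}{N^E}\prod_ka_{N,k}^{n_k}.$$
Taking logarithms, dividing by $N$ and passing to the limit, we find
$$0\ge\sum_k\rho_k\log\frac{a_k}{\rho_k}+\frac\ell2\log\frac\ell e=\log V_K(x)-\ell\log x+\frac\ell2\log\frac\ell e .$$
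Since $\frac\ell2\log\frac\ell e=\max_{z>0}(\ell\log z-z^2/2)$, the right side is at least $\log V_K(x)-x^2/2$. This proves (\ref{below}). In other words, $\nu_x$ has total mass at most one.

Next we show that the histogram is close to $\nu_X$. Fix $M$ and $0<\epsilon<1$. By (\ref{apriori}) and dominated convergence, $\eta_N=\sum_k|a_{N,k}-a_k|M^k$ tends to $0$. Let $\psi$ be a function of the degree with $|\psi|\le1$, and write $\nu_x(\psi)=\sum_k\nu_x(k)\psi(k)$, and likewise $h(\psi)$. For $x\le M$ and $0<\theta\le1$, the bound $e^{\theta\psi}\le1+\theta\psi+\theta^2$ gives
$$\sum_ka_{N,k}x^ke^{-x^2/2}e^{\theta\psi(k)}\le1+\theta\nu_x(\psi)+\theta^2+e\eta_N .$$
Hence, by (\ref{product}),
$$\Ex\big[\mathbf 1_{X=x}\,e^{N\theta h(\psi)}\big]\le\sqrt2\,e^{N(\theta\nu_x(\psi)+\theta^2+e\eta_N)} .$$
Markov's inequality with $\theta=\epsilon/2$ yields
$$\Prob\big(X=x,\ h(\psi)-\nu_x(\psi)\ge\epsilon\big)\le\sqrt2\,e^{-N(\epsilon^2/4-e\eta_N)}.$$
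Choose $J$ with $\sum_{k>J}a_kM^k\le\epsilon$. Then $\|h-\nu_x\|\le2\epsilon+\max_\psi(h(\psi)-\nu_x(\psi))$, where $\psi$ runs over the $2^{J+1}$ functions equal to $\pm1$ for $k\le J$ and to $1$ for $k>J$. Summing over these functions and over $x$, we obtain for large $N$
\begin{equation}\label{conc}
\Prob\big(X\le M,\ \|h-\nu_X\|\ge3\epsilon\big)\le e^{-N\epsilon^2/5}.
\end{equation}

Together with tightness, this shows that $\|h-\nu_X\|\to0$ in probability. But $\Ex h_k=\pi_{N,k}$, and $\nu_x(k)$ is bounded and continuous in $x$. Therefore
\begin{equation}\label{mix}
\pi_k=a_kf_\mu(k)\ \text{ for all }k,\qquad\text{where }f_\mu(k)=\int x^ke^{-x^2/2}\,d\mu(x).
\end{equation}

It remains to see that (\ref{below}) and (\ref{mix}) determine $V$. Let $(V,\mu)$ and $(\tilde V,\tilde\mu)$ be two solutions, each made of a series with nonnegative coefficients and a probability measure on $[0,\infty)$. As $\pi_0<1$, neither measure is concentrated at $0$. So $f_\mu$ and $f_{\tilde\mu}$ are positive, and $a_k$, $\tilde a_k$ are positive exactly on $\cD$. With $r_k=\tilde a_k/a_k$,
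$$\sum_{k\in\cD}\pi_kr_k=\sum_k\tilde a_kf_\mu(k)=\int\tilde V(x)e^{-x^2/2}\,d\mu(x)\le1 .$$
By symmetry $\sum_{k\in\cD}\pi_k/r_k\le1$. Adding the two and using $r+1/r\ge2$, we get $r_k=1$. So all subsequences lead to the same $V$. Consequently $a_{N,k}\to a_k$, and (\ref{conc}) holds, along the whole sequence. We have proved:

\begin{result}\label{main}
For every $\pi$ there is exactly one series $V(x)=\sum_k\tau_kx^k/k!$ with nonnegative coefficients that satisfies (\ref{below}), and (\ref{mix}) for some probability measure $\mu$. As $N\to\infty$,
$$N^{k/2}t_{N,k}\to\tau_k\quad\text{for all }k,\qquad\|h-\nu_X\|\to0\quad\text{in probability}.$$
The laws of $X$ are tight, and each of their limit points satisfies (\ref{mix}).
\end{result}

\subsection{Phase distribution}\label{sec:phases}

Summing (\ref{mix}) over $k$ and comparing with (\ref{below}) shows that $\mu$ is carried by the contact set
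$$\cC=\{x\ge0:\ V(x)=e^{x^2/2}\}.$$
For $x\in\cC$, $\nu_x$ is a probability distribution, which we call a \emph{phase}. Eq.~(\ref{mix}) reads $\pi=\int\nu_x\,d\mu(x)$. At a positive contact point the two sides of (\ref{below}) are tangent, so $V'(x)=xV(x)$. Hence, for all $x\in\cC$,
\begin{equation}\label{phase}
\sum_kk\,\nu_x(k)=x^2,\qquad\sum_k\nu_x(k)s^k=V(sx)e^{-x^2/2}\le e^{x^2(s^2-1)/2}.
\end{equation}
Every phase is thus pure. It solves the saddle point equations of ref.~\cite{BB}, with $\bar x=x$ and $\bar y=e^{-x^2/2}$.

If $\mu$ has bounded support, (\ref{phase}) shows that $H$ is entire. If $\cD$ contains an odd integer, the entire function $W(x)=e^{x^2/2}-V(x)$ is not identically zero, so $\cC$ has no accumulation point. Therefore \emph{if $H$ has a finite radius of convergence and some odd degree is allowed, $\mu$ consists of infinitely many isolated atoms.}

Since $x^ke^{-x^2/2}$ is maximal at $x=\sqrt k$, eqs.~(\ref{below}) and (\ref{mix}) also give
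\begin{equation}\label{twosided}
\pi_k\,(e/k)^{k/2}\le a_k\le(e/k)^{k/2}.
\end{equation}
For geometric or power law distributions this means $\log\tau_k\sim\frac12k\log k$, a growth not covered by the hypotheses of ref.~\cite{Muk}.

We now ask whether $\mu$ is unique. The numbers $f_\mu(k)=\pi_k/a_k$, $k\in\cD$, are known, and they determine $\mu$ in each of the following cases.

-- \emph{$\cD$ contains all large even integers, or all large odd integers.} For some $k_0$ we then know all the moments of the variable $x^2$ under $x^{k_0}e^{-x^2/2}d\mu(x)$. This variable has a finite exponential moment, so its moments determine its law. This fixes $\mu$ on $(0,\infty)$, and normalization fixes the mass at $0$.

-- \emph{$\cD$ is finite}, with $n$ positive elements. Here we adapt an argument of Lindsay \cite{Lin}. By Descartes' rule for power series \cite{PS}, the number of positive zeros of a nonzero real entire function, counted with multiplicity, is at most the number of sign changes of its coefficients. As $W(0)\ge0$, $W$ has at most $n$ negative coefficients, hence at most $2n$ sign changes. Its positive zeros are multiple, so there are $r\le n$ of them. By the same rule, a nonzero combination of $r$ distinct powers cannot vanish at these $r$ points. So any $r$ of the equations (\ref{mix}) with $0<k\in\cD$ determine their masses.

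-- \emph{$\pi$ is pure.} Then
\begin{equation}\label{single}
V(x)=e^{m/2}H(x/\sqrt m),\qquad\mu=\text{the point mass at }\sqrt m
\end{equation}
is a solution, because (\ref{below}) is then the same as (\ref{pure}). By the previous case we may assume that $\cD$ is infinite. Any solution $\mu$ has $f_\mu(k)=m^{k/2}e^{-m/2}$ for arbitrarily large $k$, so it is carried by $[0,\sqrt m]$. Since $\int x^2d\mu=m$ by (\ref{phase}), it is the point mass.

In these cases, which include all our examples, $X$ converges in law to a variable $\xi$ of law $\mu$. For the other infinite supports we have not proved that $\mu$ is unique. There, statements involving $\xi$ are meant along any subsequence for which $X$ converges in law. The potential, the entropy, and the criteria for equivalence and for percolation given below do not depend on this point.

\subsection{Equivalence of ensembles}

If $\pi$ is pure, (\ref{single}) shows that $X\to\sqrt m$ and $h\to\nu_{\sqrt m}=\pi$ in probability.

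Suppose that $\pi$ is not pure. Then $\nu_x\ne\pi$ for every $x\geq 0$, since equality would make $\pi$ a phase. Choose $K$ with $\sum_{k>K}\pi_k\le\delta/2$. The map $x\mapsto\nu_x$ is continuous in $\ell^1$, so there is $0<\eta\le\delta/2$ such that $\|\nu_x-\pi\|\ge2\eta$ for $x\le M_K$. If $\|h-\pi\|\le\eta$, then $A_K$ holds, and either $X>M_K$ or $\|h-\nu_X\|\ge\eta$. By (\ref{tight}) and (\ref{conc}), the event $B=\{\|h-\pi\|\le\eta\}$ is exponentially unlikely.

Let $q$ be any other law satisfying the constraints. Relative entropy decreases when we retain only whether $B$ occurs, so (\ref{pyth}) gives
$$S(p)-S(q)\ge-q(B)\log\Prob(B)-\log2 .$$
We arrive at the following alternative.

\begin{result}\label{equiv}
If $\pi$ is pure, then $\|h-\pi\|\to0$ and $2E/N\to m$ in probability. If $\pi$ is not pure, there are $\eta,c>0$ such that, for large $N$,
$$\Prob(\|h-\pi\|\le\eta)\le e^{-cN}.$$
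In that case, any sequence of ensembles that satisfies the constraints, and whose histogram converges to $\pi$ in probability, misses the maximal entropy by at least $cN(1-o(1))$.
\end{result}

Expanding (\ref{pure}) to second order at $s=1$ gives a simple necessary condition for equivalence: the variance of $\pi$ must be at most twice its mean.

\subsection{Entropy}

In this subsection only, assume that $\sum_k\pi_{N,k}\log k!\to\langle\log k!\rangle<\infty$. The $\pi_N$-average of any function that is $O(1+\log k!)$ then converges to its $\pi$-average. Let $m_N$ be the mean of $\pi_N$. By (\ref{gibbs}),
$$S(p)=\frac{m_N}2N\log N+N\Sigma_N,\qquad\Sigma_N=-\sum_k\pi_{N,k}\log\tau_{N,k}.$$
We claim that $\Sigma_N$ tends to $\Sigma=-\langle\log\tau_k\rangle$. This series converges absolutely by (\ref{twosided}), because a distribution with finite mean has finite entropy.

By (\ref{apriori}), $2k+\frac12\log k!-\log\tau_{N,k}\ge0$. Fatou's lemma, applied to the $\pi_N$-average of this quantity, gives $\liminf\Sigma_N\ge\Sigma$.

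For the other direction, consider the trial weights $(\tau_k+\epsilon)N^{-k/2}$. Their potential is $V(x)+\epsilon e^x\le(1+2\epsilon)e^{x^2/2}$. So by (\ref{product}) their partition function is at most $\sqrt2N^2(1+2\epsilon)^N$. The relative entropy of $p$ with respect to the trial law is nonnegative, which reads
$$\Sigma_N\le-\sum_k\pi_{N,k}\log(\tau_k+\epsilon)+\log(1+2\epsilon)+o(1).$$
Hence $\limsup\Sigma_N\le\Sigma+\log(1+2\epsilon)$ for all $\epsilon>0$, and the claim follows.

For any probability measure $\tilde\mu$, Jensen's inequality and (\ref{below}) give
$$\Big\langle\log\frac{f_{\tilde\mu}(k)}{f_\mu(k)}\Big\rangle\le\log\sum_ka_kf_{\tilde\mu}(k)\le0 .$$
Since $\tau_k=k!\,\pi_k/f_\mu(k)$, we conclude that
\begin{equation}\label{entropy}
\lim_{N\to\infty}\Sigma_N=-\langle\log(k!\,\pi_k)\rangle+\max_{\tilde\mu}\Big\langle\log\int x^ke^{-x^2/2}\,d\tilde\mu(x)\Big\rangle ,
\end{equation}
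and that $\mu$ attains the maximum. Restricting $\tilde\mu$ to point masses gives back the Molloy--Reed value $\sigma(\pi)$ of (\ref{sigma}). In statistics, the maximization in (\ref{entropy}) is known as nonparametric maximum likelihood estimation of a mixing distribution, and (\ref{below}) is Lindsay's optimality condition for it \cite{Lin}.

\subsection{Connected components}

By Result \ref{main}, $(X,h)$ converges in law to $(\xi,\nu_\xi)$. By Skorokhod's representation theorem we may suppose that the convergence is almost sure. If $\xi>0$, then $\nu_\xi$ has support $\cD$, and by (\ref{phase}) its mean is the limit of the mean degrees $X^2$. The theorem of Section \ref{sec:MR} therefore applies conditionally on the histograms, with $\rho=\nu_\xi$. If $\xi=0$, there are $o(N)$ edges, and all but $o(N)$ vertices are isolated.

Let us compute the law of $|\mathcal T|$ in a phase $x>0$, writing $y=e^{-x^2/2}$. The root has degree $k$ with probability $y\tau_kx^k/k!$, and any other vertex with probability $y\tau_kx^{k-2}/(k-1)!$. The degrees of a tree on $n$ vertices add up to $2(n-1)$, so the powers of $x$ cancel. A given plane rooted tree thus has probability $y^n\prod_v\tau_{d_v}/c_v!$, where $c_v$ is the number of children of $v$. Each plane rooted tree has $n!$ labelings, and each labeled rooted tree has $\prod_vc_v!$ plane orderings. Hence ${\rm Prob}(|\mathcal T|=n)=nT_ny^n/n!$, where $T_n$ is the sum of $\prod_i\tau_{d_i}$ over labeled trees on $n$ vertices. We obtain, jointly in law,
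\begin{equation}\label{comp}
\frac{C_n}N\to\frac{nT_n}{n!}\,e^{-n\xi^2/2},\qquad n\ge1 .
\end{equation}
The formula also covers $\xi=0$. Indeed $0\in\cC$ means $\tau_0=1$, and (\ref{below}) near $0$ then forces $\tau_1=0$, so that $T_1=1$ and all other $T_n$ vanish.

Eq.~(\ref{comp}) is the formula of ref.~\cite{BB}, but with the potential of Result \ref{main} and a random value of $\bar y$. The coefficients $T_n$ are the same in all phases.

\subsection{Percolation}

Assume that $\pi_k>0$ for some $k\ge3$. The same argument shows that $L_2/N\to0$ and that $L_1/N$ converges in law to $Q_\infty(\xi)$, where
\begin{equation}\label{giant}
Q_\infty(x)=1-\sum_{n\ge1}\frac{nT_n}{n!}\,e^{-nx^2/2},\qquad x\in\cC .
\end{equation}
Moreover, $Q_\infty(x)>0$ if and only if $\sum_kk(k-2)\nu_x(k)>0$.

If all the $T_n$ vanish, then $Q_\infty=1$ in every phase. Otherwise (\ref{giant}) is strictly increasing on $\cC$. Being a probability, it is nonnegative, so it can vanish only at the smallest point of $\cC$. Now if $\pi$ is not pure, no solution $\mu$ of (\ref{mix}) is a point mass, and so $\int Q_\infty\,d\mu>0$ for every limit point $\mu$. If $\pi$ is pure, the only phase that occurs is $\pi$ itself. This gives the percolation criterion.

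\begin{result}\label{perco}
Suppose that $\pi_k>0$ for some $k\ge3$. All phases have a giant component, except possibly the one of lowest mean degree. One has $L_1/N\to0$ in probability if and only if
$$\langle k(k-2)\rangle\le0\quad\text{and}\quad H(s)\le e^{\langle k\rangle(s^2-1)/2}\ \text{ for all }s\ge0 .$$
In all other cases $\liminf\Ex L_1/N>0$.
\end{result}

\subsection{Reconstruction, with examples}

By uniqueness, the potential of a given $\pi$ is found as soon as one exhibits a solution of (\ref{below}) and (\ref{mix}).

\begin{enumerate}
\item \emph{Pure distributions.} The Poisson distribution is pure, because $s-1\le(s^2-1)/2$. The same inequality gives $H(s)\le1+m(s^2-1)/2$ for a distribution on $\{0,1,2\}$, which is therefore pure. Purity is preserved under sums of independent variables, so binomial distributions are pure as well. In all these cases the equivalence with the Molloy--Reed model asserted in ref.~\cite{BB} is correct.

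\item \emph{Two degrees:} $\pi_0=1-q$ and $\pi_r=q$, with $r\ge3$. Let $q_c\in(0,1)$ solve $1-q_c=e^{-rq_c/2}$. For $q\ge q_c$, the potential (\ref{single}) has $V(0)\le1$. Then $W$ has at most two sign changes and a double zero at $\sqrt m$. By Descartes' rule it does not change sign on $(0,\infty)$, so $W\ge0$ and $\pi$ is pure.

For $q<q_c$ we keep the potential of $q_c$, which has contact points $0$ and $\sqrt{rq_c}$. Eq.~(\ref{mix}) is solved by giving them masses $1-q/q_c$ and $q/q_c$. The graph is almost empty with limiting probability $1-q/q_c$, and otherwise has a giant component of relative size $q_c$. Coexistence thus occurs even with bounded degrees.

\item \emph{A continuum of phases.} The potential $V(x)=e^{x^2/2}$ has $\cC=[0,\infty)$. In the phase $x$, the degree is twice a Poisson variable of mean $u=x^2/2$, and $Q_\infty=1-e^{-u}$. This solves the model whenever the degree is twice a mixed Poisson variable. For $\pi_{2j}=2^{-j-1}$, the variable $u$ is exponential with mean one. So $L_1/N$ converges in law to the \emph{uniform distribution on $[0,1]$}, whereas the Molloy--Reed model gives the constant $1/2$.

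\item \emph{Geometric distribution:} $\pi_k=(1-p)p^k$ with $0<p<1$. Here $H$ has a pole. By Section \ref{sec:phases}, $\mu$ is unique and has infinitely many isolated atoms. By Result \ref{perco}, there is a giant component with positive limiting probability for every $p$.

This answers the question raised in ref.~\cite{BB}, where two saddle points, of parameters $p$ and $1-p$, were found for the same trial potential. The second derivative of $\log H(s)-m(s^2-1)/2$ at $s=1$ is $m(m-1)$, with $m=p/(1-p)$. So for $p\neq 1/2$ one saddle point is a local maximum and the other a local minimum. Neither is a global maximum, because of the pole. The ensembles are inequivalent on both sides of $p=1/2$.
\end{enumerate}

\section{The case of scale free distributions}

Suppose that $\sum_{j\ge k}\pi_j\sim Ak^{-\beta}$, with $A>0$ and any $\beta>0$. Then $\pi$ is not pure, and each of its phases decreases faster than exponentially.

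Let us first find where the tail has gone. For $\theta\ne1$ put $c_\theta=(\theta-1-\log\theta)/2>0$, and apply Markov's inequality to (\ref{phase}) with $s^2=1/\theta$. If $\theta<1$ and $x^2\le\theta k$, the phase $\nu_x$ gives mass at most $e^{-c_\theta k}$ to the degrees $\ge k$. If $\theta>1$ and $x^2\ge\theta k$, the same bound holds for the degrees $\le k$. So for $\theta<1<\theta'$,
$$\mu(x^2\ge\theta'k)-e^{-c_{\theta'}k}\le\sum_{j\ge k}\pi_j\le\mu(x^2\ge\theta k)+e^{-c_\theta k}.$$
Letting $k\to\infty$ and then $\theta,\theta'\to1$, we get
\begin{equation}
\mu(x^2\ge u)\sim Au^{-\beta},\qquad u\to\infty .
\end{equation}
The power law, with its prefactor, is therefore that of the mean degree of the sample.

A typical sample has no hubs. More precisely, for any $\pi$ with $\pi_1\pi_2>0$ and any $\kappa>2$, the largest degree $\Delta$ satisfies
\begin{equation}\label{hubs}
\Prob\Big(\Delta\le\kappa\,\frac{\log N}{\log\log N}\Big)\to1 .
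\end{equation}
For comparison, the largest of $N$ independent degrees with the above tail is of order $N^{1/\beta}$.

The proof starts with a classical exchange argument. If $d_i>d_j$, moving one unit of degree from $i$ to $j$ does not decrease $g(d)\prod_vd_v!$. To see this, group the graphs that differ only in how the other vertices adjacent to exactly one of $i,j$ are shared between the two. Suppose that in a given class $i$ receives $d_i-c$ of these vertices and $j$ receives $d_j-c$. The move multiplies the number of sharings by $(d_i-c)/(d_j+1-c)\ge d_i/(d_j+1)$, and it multiplies $\prod_vd_v!$ by $(d_j+1)/d_i$.

It suffices to prove (\ref{hubs}) along subsequences for which $X$ converges in law. Let $F$ be the event $\{h_1\ge\epsilon,\ \Delta\le\epsilon N\}$. As $\tau_1>0$, we have $0\notin\cC$, so the limit $\nu_\xi(1)$ of $h_1$ is positive. Also $\Delta/N\le K/N+X^2-\sum_{k\le K}kh_k$ for every $K$, so $\Delta/N\to0$ in probability by (\ref{phase}). Hence $\liminf\Prob(F)$ tends to one as $\epsilon\to0$.

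Take a degree sequence $d$ in $F$ with $d_1=k\ge2$, and a set $D$ of $k-1$ vertices of degree one. Move one unit from vertex $1$ to each vertex of $D$, and call the result $d'$. Since $\Prob(d)=N^{-E}g(d)\prod_vd_v!\,a_{N,d_v}$, the exchange argument gives
$$\Prob(d)\le\frac{a_{N,k}}{a_{N,1}}\Big(\frac{a_{N,1}}{a_{N,2}}\Big)^{k-1}\Prob(d').$$
Each $d$ admits $\binom{Nh_1}{k-1}\ge(\epsilon N/(k-1))^{k-1}$ sets $D$. Each $d'$ comes from at most $\binom N{k-1}\le(eN/(k-1))^{k-1}$ pairs $(d,D)$. We sum over pairs, and use (\ref{apriori}) and the fact that $a_{N,1}$, $a_{N,2}$ have positive limits. For large $N$ this yields
$$\Prob(F,\,d_1=k)\le b^k/\sqrt{k!}\,,$$
with $b$ independent of $k$ and $N$. Summing over the $N$ vertices and over $k>\kappa\log N/\log\log N$ gives $N^{1-\kappa/2+o(1)}$, and (\ref{hubs}) follows.

Finally, a divergent second moment does not guarantee percolation. Take $\pi_k=k^{-\gamma}/\zeta(\gamma)$ for $k\ge1$, with $\gamma\ge3$. The measure $\mu$ is unique and consists of infinitely many isolated atoms. Let $x_0>0$ be the smallest, and let $\nu=\nu_{x_0}$. By (\ref{mix}),
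$$\frac{\nu(k)}{\pi_k}=\frac{e^{-x_0^2/2}}{\int(x/x_0)^ke^{-x^2/2}\,d\mu(x)}$$
is nonincreasing in $k\geq 1$, and so is $k^3\nu(k)$. Thus $\nu(k)\le\nu(1)k^{-3}$, and $\nu$ is stochastically smaller than the distribution $k^{-3}/\zeta(3)$. In particular
$$\nu(1)\ge1/\zeta(3)>0.83,\qquad x_0^2\le\zeta(2)/\zeta(3)<1.37 .$$
Since $\sum_{k=3}^{11}(k-2)/k^2<0.91$, we have
$$\sum_{k\le11}k(k-2)\nu(k)<-0.09\,\nu(1)<-0.074 .$$
The sequence $k(k-2)3^{-k}$ decreases for $k\ge12$, so (\ref{phase}) at $s=3$ gives
$$\sum_{k\ge12}k(k-2)\nu(k)\le120\cdot3^{-12}\,e^{4x_0^2}<\frac{120\cdot240}{531441}<0.055 .$$
The total is negative, and the lowest phase does not percolate. By Result \ref{perco} all the others do. For every $\gamma\ge3$, the limiting probability of a giant component is therefore $1-\mu(\{x_0\})$, strictly between $0$ and $1$. In the Molloy--Reed model this probability is $1$ for $\gamma=3$, where $\langle k^2\rangle=\infty$, and $0$ for $\gamma=4$.

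\end{document}
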